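\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}

\title{Minimal polynomials of Jucys--Murphy elements\\ and lattice vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2009, Brundan and Kleshchev identified the nilpotent parts of the Jucys--Murphy elements of a cyclotomic Hecke algebra with the KLR generators $y_r$, and conjectured a bound for their nilpotency index when the Hecke parameter is not a root of unity. The conjecture has been proved, and upper bounds are also known at roots of unity. However, the exact index has remained unknown, even for symmetric groups. In this paper it is computed in every level and over every field. This determines the minimal polynomials of the Jucys--Murphy elements. For instance, if $p$ is an odd prime and $r>p$, then $(1,r)+\dots+(r-1,r)\in\F_p\Sym_r$ has minimal polynomial $(x^p-x)^{\lfloor r/p\rfloor+1}$. In level one, the index is also computed block by block.
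\end{abstract}

\section{Introduction}

This paper is devoted to the minimal polynomials of the Jucys--Murphy elements of cyclotomic Hecke algebras. For the symmetric group, these are the elements $L_r=(1,r)+\dots+(r-1,r)$ of Jucys \cite{Ju} and Murphy \cite{Mu}. In characteristic zero they are diagonalizable, and their eigenvalues are the contents of standard tableaux. In positive characteristic the eigenvalues are still known, but Jordan blocks appear.

To state the problem in general, some notation is needed. A field $\F$ of characteristic $p\ge0$ and an integer $e\ge2$ are fixed. Let $I=\Z/e\Z$, and let $\Lambda=\sum_{j\in I}\Lambda_j\varpi_j$ be a dominant weight of type $A^{(1)}_{e-1}$, where the $\varpi_j$ are the fundamental weights. Its level $\ell=\sum_j\Lambda_j$ is assumed to be positive. Let $H_n^\Lambda$ be the cyclotomic Hecke algebra with relation $\prod_j(L_1-q_j)^{\Lambda_j}=0$. Here, either $q_j=q^j$ for a primitive $e$-th root of unity $q\in\F$, or the algebra is degenerate, $e=p$ and $q_j=j$. In the degenerate case, $\Lambda=\varpi_0$ gives $\F\Sym_n$.

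Brundan and Kleshchev \cite{BK} proved that $H_n^\Lambda$ is isomorphic to the cyclotomic KLR algebra $R_n^\Lambda$ of \cite{KL1,Ro}. Under their isomorphism, the KLR idempotents $1_\nu$, $\nu\in I^n$, project onto the generalized eigenspaces of $L_1,\dots,L_n$, and $y_r1_\nu$ is a non-zero scalar multiple of $(L_r-q_{\nu_r})1_\nu$. Let $N(r,i)$ be the least $a\ge0$ such that $y_r^a1_\nu=0$ whenever $\nu_r=i$. This number does not depend on $n\ge r$, and the minimal polynomial of $L_r$ is
\begin{equation}\label{minpoly}
\prod_{i\in I}(x-q_i)^{N(r,i)} .
\end{equation}
Two questions are raised by \eqref{minpoly}.
\begin{description}
\item[Q1] What is $N(r,i)$? In particular, what is the nilpotency index of $y_r$?
\item[Q2] For fixed $e$ and $\Lambda$, does the answer depend on the characteristic?
\end{description}

For the linear quiver, Brundan and Kleshchev conjectured that $y_r^\ell=0$ \cite[Conjecture 2.3]{BK}, and this was proved by Hoffnung and Lauda \cite{HL}. For the cyclic quiver, Hu and Mathas \cite[Section 4]{HM} bounded the nilpotency index of $y_r1_\nu$ by the number of different contents of $r$ in the standard tableaux with residue sequence $\nu$. They observed that their bounds appear to be tight. Li \cite{Li1} showed that these indices govern the periodicity of the powers of $L_r$ in positive characteristic. To our knowledge, \textbf{Q1} has not been answered even for $\F_p\Sym_n$.

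The main result answers both questions. Let
\begin{equation}
M(r,i):=\max_{0\le a<r}\ \bigl(\Lambda_{i-a}+\Lambda_{i-a+1}+\dots+\Lambda_{i-a+r-1}\bigr)
\end{equation}
be the largest sum of $r$ cyclically consecutive coordinates of $\Lambda$ that passes through $i$.

\begin{theorem}\label{main}
Let $r\ge1$, $i\in I$ and $k=\lfloor r/e\rfloor$. If $\Lambda=\varpi_i$ and $2\le r\le\min\{3,e\}$, then $N(r,i)=0$. In all other cases the following holds.
\begin{enumerate}
\item Assume that $(e,p)\ne(2,2)$. If $r=ke$ and $\Lambda_j\neq0$ in $\F$ for some $j\in I$, where $j\ne i$ is required when $k=1$, then $N(r,i)=k\ell+1$. Otherwise, $N(r,i)=M(r,i)$.
\item Assume that $e=p=2$. If $r$ is odd, then $N(r,i)=k\ell+\Lambda_{i+k}$. If $r$ is even, then $N(r,i)$ is $k\ell+1$ or $k\ell$ according as $\Lambda_{i+k}$ is odd or even.
\end{enumerate}
\end{theorem}

The next two statements are obtained by maximizing over $i$ and by taking $\Lambda=\varpi_0$, respectively.

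\begin{corollary}
The nilpotency index of $y_r$ in $R_n^\Lambda$ is the largest sum of $r$ cyclically consecutive coordinates of $\Lambda$, increased by one if $e$ divides $r$ and some coordinate of $\Lambda$ is non-zero in $\F$.
\end{corollary}

\begin{corollary}\label{symmetric}
Let $p$ be a prime, $p<r\le n$ and $k=\lfloor r/p\rfloor$. The minimal polynomial of $L_r\in\F_p\Sym_n$ is
\[
(x^p-x)^{k+1}\quad\text{if $p$ is odd},\qquad\qquad x^{2\lfloor k/2\rfloor+1}(x+1)^{2\lceil k/2\rceil}\quad\text{if $p=2$}.
\]
\end{corollary}

Over $\Q$, the minimal polynomial of $L_r$ has degree $2r-1$ for $r\ge4$. Thus, for large $r$, about half of the degree is lost modulo $p$.

In level one, a finer statement is proved. Let $B$ and $B'$ be blocks of $H^{\varpi_0}_{r-1}$ and $H^{\varpi_0}_r$ that are joined by $i$-induction, and let $w$ and $w'$ be their weights. Then the nilpotency index of $L_r-q_i$ on the induction bimodule is $\max\{w,w'\}+1$, with an explicit exception when $e=p=2$ (see Theorem \ref{blocks}). Individual blocks in higher levels, and individual idempotents $1_\nu$, are not treated.

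The strategy is as follows. Since $R_n^\Lambda$ is a symmetric algebra, a power of $y_r$ vanishes if and only if certain traces do. These traces are iterated residues, and the residues are matrix coefficients of vertex operators in a lattice vertex algebra. There, the operator that represents a power of the last dot can be commuted past all the others. Only vectors of conformal weight at most one appear in the process, and these are attached to roots. Real roots account for $M(r,i)$, and imaginary roots account for the correction that depends on $p$. All computations are performed over $\Z$.

Several ingredients have earlier origins. The description of the cocenter by loop operators is due to Shan, Varagnolo and Vasserot \cite{SVV}, and divided powers were used in positive characteristic by Hu and Shi \cite{HS} and by Hu, Mathas, Shi and Webster \cite{HMSW}. Vertex operators for an affine root lattice appear in \cite{MRY}. Commuting a loop generator into root vectors is a familiar device in the theory of Weyl modules \cite{CP}.

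The paper is organized as follows. In Section 2, the KLR algebras are recalled, and the nilpotency indices of different blocks are compared. Section 3 reduces the vanishing of a dot to the vanishing of traces. In Section 4, the traces are expressed by vertex operators, and $\max_{r\le n}N(r,i)$ is computed. Section 5 treats the blocks in level one. Finally, Theorem \ref{main} is proved in Section 6.

\section{The cyclotomic KLR algebra}

In this section, the algebras are defined and two comparison lemmas are proved. From now on, $e$ and $p$ are arbitrary; they need not come from a Hecke algebra.

Let $Q=\bigoplus_{j\in I}\Z\alpha_j$ be the root lattice of type $A^{(1)}_{e-1}$, with positive cone $Q_+$, null root $\delta=\sum_j\alpha_j$ and Cartan matrix $a_{ij}=(\alpha_i,\alpha_j)$. We have $(\Lambda,\alpha_j)=\Lambda_j$. For $\beta\in Q_+$ of height $n$, let $I^\beta$ be the set of $\nu\in I^n$ with $\sum_k\alpha_{\nu_k}=\beta$. Let $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)=\pm(u-v)^{-a_{ij}}$ for $i\ne j$, with the signs of \cite{BK}. These signs play no role below.

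\begin{definition}
The algebra $R_\beta=R_\beta^\Lambda$ is generated by orthogonal idempotents $1_\nu$ ($\nu\in I^\beta$) with sum $1$, commuting elements $y_1,\dots,y_n$ that commute with the $1_\nu$, and elements $\psi_1,\dots,\psi_{n-1}$, subject to
\begin{gather*}
y_1^{\Lambda_{\nu_1}}1_\nu=0,\qquad \psi_r1_\nu=1_{s_r\nu}\psi_r,\qquad \psi_r\psi_k=\psi_k\psi_r\quad(|r-k|>1),\\
(\psi_ry_k-y_{s_r(k)}\psi_r)1_\nu=\delta_{\nu_r,\nu_{r+1}}(\delta_{k,r+1}-\delta_{k,r})1_\nu,\qquad
\psi_r^21_\nu=Q_{\nu_r\nu_{r+1}}(y_r,y_{r+1})1_\nu,\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\nu=\delta_{\nu_r,\nu_{r+2}}
\frac{Q_{\nu_r\nu_{r+1}}(y_r,y_{r+1})-Q_{\nu_r\nu_{r+1}}(y_{r+2},y_{r+1})}{y_r-y_{r+2}}1_\nu .
\end{gather*}
Moreover, $R_n^\Lambda=\bigoplus_{\hgt\beta=n}R_\beta$, and $R_\beta=0$ if $\beta\notin Q_+$.
\end{definition}

The ground ring is $\F$ unless stated otherwise. Over $\Z$, the algebra $R_\beta$ is free of finite rank \cite{Li2}. Over $\F$, we have $1_\nu\ne0$ if and only if $\nu$ is the residue sequence of a standard tableau \cite[Lemma 4.1]{HM0}.

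Let $1_{\beta,i}=\sum_{\nu\in I^\beta}1_{\nu i}\in R_{\beta+\alpha_i}$. The idempotents $1_{\beta,i,i}$, $1_{\beta,i,i,i}$, and so on, are defined similarly.

\begin{definition}
For $\beta$ of height $n$, let $d(\beta,i)$ be the least $a\ge0$ such that $y_{n+1}^a1_{\beta,i}=0$. Furthermore, let
\[
m(\beta,i)=(\Lambda-\beta,\alpha_i),\qquad w(\beta)=(\Lambda,\beta)-\tfrac12(\beta,\beta).
\]
\end{definition}

If $\nu_r=\nu_{r+1}$, then $(1+(y_r-y_{r+1})\psi_r)1_\nu$ is an involution of $1_\nu R_\beta1_\nu$ that conjugates $y_r1_\nu$ into $y_{r+1}1_\nu$. Therefore,
\begin{equation}\label{conj}
y_r^a1_\nu=0\iff y_{r+1}^a1_\nu=0,\qquad\text{if }\nu_r=\nu_{r+1}.
\end{equation}

Let $F_i=R_{\beta+\alpha_i}1_{\beta,i}\otimes_{R_\beta}-$, and let $E_i=1_{\beta,i}\cdot-$ be its right adjoint. The following theorem is due to Kang and Kashiwara \cite[Sections 4--6]{KK}. Part (3) holds in any $\mathfrak{sl}_2$-categorification \cite{CR}.

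\begin{theorem}\label{KK}
\begin{enumerate}
\item The functors $E_i$ and $F_i$ are exact.
\item If $j\ne i$ and $\hgt\beta=r-1$, then $a\otimes b\mapsto a\psi_rb$ is an isomorphism
\[
R_{\beta+\alpha_j}1_{\beta,j}\otimes_{R_\beta}1_{\beta,i}R_{\beta+\alpha_i}\longrightarrow
1_{\beta+\alpha_j,i}R_{\beta+\alpha_i+\alpha_j}1_{\beta+\alpha_i,j}.
\]
\item For a simple $R_\beta$-module $L$, let $\varepsilon_i(L)$ and $\varphi_i(L)$ be the largest powers of $E_i$ and $F_i$ that do not annihilate $L$. Then $\varphi_i(L)-\varepsilon_i(L)=m(\beta,i)$.
\end{enumerate}
\end{theorem}

As $\sum_im(\beta,i)=\ell>0$, the exact functor $\bigoplus_iF_i$ annihilates no non-zero module. Hence $R_r^\Lambda\to R_{r+1}^\Lambda$ is injective, and
\begin{equation}
N(r,i)=\max\{d(\beta,i)\mid\hgt\beta=r-1\}.
\end{equation}

\begin{lemma}\label{mirror}
If $m=m(\beta,i)\ge2$, then $d(\beta,i)=d(\beta+(m-1)\alpha_i,i)$ and $d(\beta,i)\le d(\beta+\alpha_i,i)$.
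\end{lemma}

\begin{proof}
Let $n=\hgt\beta$, $\beta^*=\beta+(m-1)\alpha_i$ and $\iota=1_{\beta,i,\dots,i}\in R_{\beta+m\alpha_i}$. By \eqref{conj}, the elements $y_{n+1}\iota,\dots,y_{n+m}\iota$ have a common nilpotency index $d$. Clearly, $d$ is at most each of $d(\beta,i)$, $d(\beta+\alpha_i,i)$ and $d(\beta^*,i)$. It suffices to prove that $d(\beta,i)\le d$ and $d(\beta^*,i)\le d$.

Assume that $U=R_{\beta+\alpha_i}y_{n+1}^a1_{\beta,i}\neq0$. A simple quotient $L$ of $U$ is a quotient of $F_iR_\beta$, so $\varepsilon_i(L)\ge1$ by adjunction. Then $\varphi_i(L)=\varepsilon_i(L)+m-2\ge m-1$. By exactness, $R_{\beta+m\alpha_i}y_{n+1}^a\iota=F_i^{m-1}U\ne0$. Thus $a<d$.

Assume now that $U=y_{n+m}^a1_{\beta^*,i}R_{\beta+m\alpha_i}\ne0$. A simple left $R_{\beta^*}$-submodule $L$ of $U$ embeds in $E_iR_{\beta+m\alpha_i}$, so $\varphi_i(L)\ge1$. As $m(\beta^*,i)=2-m$, we obtain $\varepsilon_i(L)\ge m-1$. Hence $y_{n+m}^a\iota R_{\beta+m\alpha_i}=E_i^{m-1}U\ne0$, and again $a<d$.
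\end{proof}

\begin{lemma}\label{monotone}
If $\Lambda\ne\varpi_i$, then $N(r,i)\le N(r+1,i)$ for all $r\ge1$.
\end{lemma}

\begin{proof}
Let $\hgt\beta=r-1$, and assume that the $R_\beta$-module $U=y_r^a1_{\beta,i}R_{\beta+\alpha_i}$ is non-zero. It must be shown that $a<N(r+1,i)$.

For $j\neq i$, the isomorphism in Theorem \ref{KK}(2) carries $1\otimes y_r$ to left multiplication by $y_{r+1}$. Hence, if $F_jU\ne0$, then $y_{r+1}^a1_{\beta+\alpha_j,i}\ne0$, as required.

It can therefore be assumed that $F_jU=0$ for all $j\ne i$. Then $m(\beta,j)\le0$ for $j\ne i$, and so $m(\beta,i)\ge\ell$. If $m(\beta,i)\ge2$, then Lemma \ref{mirror} applies. Otherwise $\Lambda=\varpi_{i'}$ for some $i'$, and $m(\beta,j)=\delta_{i,j}$ for all $j$. Since $\sum_jj\,(\beta,\alpha_j)=0$ in $I$, this forces $i'=i$, which has been excluded.
\end{proof}

\section{The trace form}

In this section, the symmetrizing form of $R_\beta$ is recalled, and it is turned into a criterion for the vanishing of a power of the last dot.

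\begin{theorem}\label{trace}
Over $\Z$, there are $R_\beta$-bimodule maps $\theta_{\beta,i}:1_{\beta,i}R_{\beta+\alpha_i}1_{\beta,i}\to R_\beta$ with the following properties.
\begin{enumerate}
\item Let $t:R_\beta\to\Z$ vanish on $1_\nu R_\beta1_{\nu'}$ for $\nu\ne\nu'$, and let it be given on $1_\nu R_\beta1_\nu$ by the composite of the maps $\theta$ that remove the strands one at a time, multiplied by a suitable sign depending on $\nu$. Then $t$ is a trace, and it is non-degenerate over every field.
\item For $\nu\in I^\beta$ and $n=\hgt\beta$, we have
\begin{equation}\label{bubble}
\theta_{\beta,i}(y_{n+1}^b1_{\nu i})=\pm\Res_u\ u^{b-\Lambda_i}\prod_{k=1}^n(u-y_k)^{a_{i\nu_k}}\,1_\nu\qquad(b\ge0),
\end{equation}
where the product is expanded in powers of $u^{-1}$ and the sign does not depend on $b$.
\end{enumerate}
\end{theorem}

Over a field, $\theta_{\beta,i}$ is the counit of Kashiwara's second adjunction \cite{Kas}, and (1) is \cite[Proposition 3.10]{SVV}. Formula \eqref{bubble} is the usual evaluation of a dotted bubble by the bubble slides; see \cite[Section 3]{KL3} and \cite[Appendix A]{SVV}. The passage to $\Z$ requires a comment. The map $\theta_{\beta,i}$ is the composite of the inverse of the isomorphism of \cite[Theorem 5.2]{KK}, which compares $E_iF_i$ with $F_iE_i$, and maps defined over $\Z$. That isomorphism is induced by a map of finitely generated $\Z$-modules with free target, which becomes bijective over every field. Such a map is bijective over $\Z$. Hence $\theta_{\beta,i}$ is defined over $\Z$ and commutes with base change, and the identities above follow from those over $\Q$.

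Iterating \eqref{bubble} yields, for every polynomial $g$,
\begin{equation}\label{residue}
t\bigl(g(y)1_\nu\bigr)=\pm\Res_{z_1}\cdots\Res_{z_n}\ g(z)\prod_kz_k^{-\Lambda_{\nu_k}}\prod_{k<l}(z_l-z_k)^{a_{\nu_k\nu_l}},
\end{equation}
where each $(z_l-z_k)^{a}$ is expanded in non-negative powers of $z_k$.

Recall that the nil-Hecke algebra on $m$ strands is a matrix algebra of size $m!$ over the ring of symmetric polynomials, already over $\Z$ \cite{KL1,Ro}. A diagonal matrix unit $\epsilon_m$ is fixed in it.

\begin{definition}
A \emph{letter} is a pair $(j,f)$, where $j\in I$ and $f\in\Z[z_1,\dots,z_m]^{\Sym_m}$ is homogeneous, for some $m\ge1$. A \emph{word} is a sequence $\bx=((j_1,f_1),\dots,(j_s,f_s))$ of letters. If $f_k$ has $m_k$ variables, then the \emph{content} of $\bx$ is $\beta=\sum_km_k\alpha_{j_k}$. Let $\nu=(j_1^{m_1},\dots,j_s^{m_s})$. The element $h_\bx\in1_\nu R_\beta1_\nu$ is obtained by placing $f_k(y)\epsilon_{m_k}$ on the $k$-th group of strands, for every $k$.
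\end{definition}

The letter $(j,z^b)$ is always understood to have one variable. Since diagonal matrix units are congruent modulo commutators, we have over $\Z$
\begin{equation}\label{divided}
m_1!\cdots m_s!\ t(h_\bx)=t(f_1\cdots f_s\,1_\nu).
\end{equation}
Sharper forms of the next lemma can be found in \cite{HS}.

\begin{lemma}\label{span}
The elements $h_\bx$ of content $\beta$ span $R_\beta/[R_\beta,R_\beta]$.
\end{lemma}

\begin{proof}
The quotient is spanned by the elements $g(y)\psi_v1_\nu$ with $v\in\Sym_n$ and $v\nu=\nu$. The proof is by induction on the length of $v$. Modulo shorter terms, $\psi_v$ is independent of the reduced expression, and dots pass through crossings. Let $s$ be a simple transposition such that $svs\ne v$ and $svs$ is not longer than $v$. Then some reduced expression of $v$ begins or ends with $s$. Moving this crossing to the other end gives either shorter terms or an element of the same form attached to $svs$. By \cite[Theorem 3.2.9]{GP}, it can thus be assumed that $v$ has minimal length in its conjugacy class. Then $v$ is a product of distinct simple transpositions, its cycles are intervals, and $\nu$ is constant on them. Our element now comes from a tensor product of nil-Hecke algebras, and in each factor the elements $f\epsilon_m$ span the quotient by commutators.
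\end{proof}

\begin{proposition}\label{criterion}
Let $a\ge d(\beta-\alpha_i,i)$. Assume that $t(h_{\bx,(i,z^b)})=0$ in $\F$ for all $b\ge a$ and all words $\bx$ of content $\beta$. Then $d(\beta,i)\le a$.
\end{proposition}

\begin{proof}
Let $n=\hgt\beta$ and $y=y_{n+1}1_{\beta,i}$. The element $y$ commutes with the image of $R_\beta$, so $h\mapsto t(y^bh)$ is a trace on $R_\beta$. By Lemma \ref{span}, it vanishes for $b\ge a$. The double coset decomposition of $\Sym_{n+1}$ with respect to $\Sym_n$ gives
\[
1_{\beta,i}R_{\beta+\alpha_i}1_{\beta,i}=\sum_{c\ge0}y^cR_\beta+R_\beta\,1_{\beta-\alpha_i,i,i}\,\psi_nR_\beta .
\]
By hypothesis, $y_n^a1_{\beta-\alpha_i,i,i}=0$. Hence, by \eqref{conj}, $y^a$ annihilates the second summand. Therefore, $t(y^ah)=0$ for all $h\in1_{\beta,i}R_{\beta+\alpha_i}1_{\beta,i}$, and $y^a=0$ because $t$ is non-degenerate.
\end{proof}

\section{The lattice vertex algebra}

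In this section, the integers $t(h_\bx)$ are realized as matrix coefficients. This realization is then used to compute
\[
N^*(n,i):=\max_{1\le r\le n}N(r,i).
\]

\subsection{Vertex operators and traces}

Let $P=Q\oplus\Z\lambda$, where $(\lambda,\alpha_j)=-\Lambda_j$ and $(\lambda,\lambda)=0$. This is a non-degenerate even lattice. For $\beta\in Q$, we have
\begin{equation}
(\lambda+\beta,\alpha_i)=-m(\beta,i),\qquad\tfrac12(\lambda+\beta,\lambda+\beta)=-w(\beta).
\end{equation}
Let $V=\bigoplus_{\mu\in P}S\otimes\ee^\mu$ be the lattice vertex algebra of $P$ over $\Q$; see \cite{Bo} and \cite[Section 5.4]{Kac2}. Here $S$ is the symmetric algebra on the symbols $h(-n)$, $n\ge1$, which are linear in $h\in\Q\otimes P$ and have degree $n$. The subalgebra generated by those with $h\in Q$ is denoted by $S_Q$. The fields $Y(s,z)=\sum_bs_{(b)}z^{-b-1}$ satisfy
\begin{equation}\label{Y}
Y(\ee^\gamma,z)(x\otimes\ee^\mu)=\pm z^{(\gamma,\mu)}\exp\Bigl(\sum_{n\ge1}\frac{\gamma(-n)}{n}z^n\Bigr)\,x\big|_{h(-n)\mapsto h(-n)-(h,\gamma)z^{-n}}\otimes\ee^{\gamma+\mu},
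\end{equation}
where the sign depends only on $\gamma$ and $\mu$. The \emph{conformal weight} of $x\otimes\ee^\mu$ is $\deg x+\frac12(\mu,\mu)$. If $s$ has conformal weight $c$, then $s_{(b)}$ changes conformal weights by $c-b-1$. For a polynomial $g$, the commutator formula reads
\begin{equation}\label{commutator}
\bigl[\Res_zg(z)Y(v,z),\,Y(s,u)\bigr]=Y\bigl(\Res_zg(u+z)Y(v,z)s,\,u\bigr).
\end{equation}

Let $X_{j,b}=(\ee^{\alpha_j})_{(b)}$. For fixed $j$ these operators commute, because $(\alpha_j,\alpha_j)\ge0$. For a letter $(j,f)$ in $m$ variables, and for a word $\bx$, let
\[
X_j[f]=\frac1{m!}\Res_{z_1}\cdots\Res_{z_m}f(z)\,Y(\ee^{\alpha_j},z_m)\cdots Y(\ee^{\alpha_j},z_1),\qquad X_\bx=X_{j_s}[f_s]\cdots X_{j_1}[f_1].
\]
In particular, $f=1$ gives the divided power $X_j^{(m)}=X_{j,0}^m/m!$. The operator $X_j[f]$ lowers conformal weights by $\deg f$. Let $\pi:V\to\Q$ be the linear map that sends $x\otimes\ee^\mu$ to the constant term of $x$.

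\begin{proposition}\label{matrix}
For every word $\bx$, we have $t(h_\bx)=\pm\pi(X_\bx\ee^\lambda)$. In particular, $\pi(X_\bx\ee^\lambda)\in\Z$.
\end{proposition}

\begin{proof}
Repeated use of \eqref{Y} gives
\[
\pi\bigl(Y(\ee^{\alpha_{\nu_n}},z_n)\cdots Y(\ee^{\alpha_{\nu_1}},z_1)\ee^\lambda\bigr)=\pm\prod_kz_k^{-\Lambda_{\nu_k}}\prod_{k<l}(z_l-z_k)^{a_{\nu_k\nu_l}},
\]
with the same expansion as in \eqref{residue}. The result follows from \eqref{residue} and \eqref{divided}.
\end{proof}

The next lemma shows that commuting a dot through a word introduces no denominators and never lowers its exponent.

\begin{lemma}\label{move}
Let $\bx$ be a word and $b\ge0$.
\begin{enumerate}
\item $X_{i,b}X_\bx$ is a $\Z$-linear combination of operators $X_{\bx'}\,(X_{\bx''}\ee^{\alpha_i})_{(b')}$ with $b'\ge b$.
\item $(X_\bx\ee^{\alpha_i})_{(b)}$ is a $\Z$-linear combination of operators $X_{\bx'}X_{i,b'}X_{\bx''}$ with $b'\ge b$. If all polynomials in $\bx$ are equal to $1$, then so are those in $\bx'$ and $\bx''$, and $b'=b$.
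\end{enumerate}
In both cases, the contents of $\bx'$ and $\bx''$ add up to that of $\bx$.
\end{lemma}

\begin{proof}
Let $(j,f)$ be a letter in $m$ variables. If \eqref{commutator} is applied to each of the $m$ commuting factors of $X_j[f]$, then a sum over the subsets of $\{1,\dots,m\}$ is obtained. As $f$ is symmetric, subsets of the same size contribute equally, and the binomial coefficients turn $1/m!$ into $1/(m'!\,m''!)$, where $m'+m''=m$. The result is
\begin{align}
Y(s,u)X_j[f]&=\sum(-1)^{m''}u^c\,X_j[f']\,Y(X_j[f'']s,u),\label{move1}\\
Y(X_j[f]s,u)&=\sum(-1)^{m''}u^c\,X_j[f']\,Y(s,u)\,X_j[f''].\label{move2}
\end{align}
Here the variables are split into groups $z'$ and $z''$ of sizes $m'$ and $m''$, for each choice of $m'$. The sum in \eqref{move1} runs over the terms $u^cf'(z')f''(z'')$ of $f(z',u+z'')$, and the sum in \eqref{move2} runs over those of $f(z'-u,z''-u)$. A polynomial in no variables acts as a scalar. In both expansions $c\ge0$, and $f'$ and $f''$ can be chosen homogeneous and symmetric with integer coefficients. The lemma follows by applying $\Res_uu^b$ and using induction on the number of letters.
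\end{proof}

\subsection{Accessible vectors}

The vectors $X_\bx\ee^{\alpha_i}$ will now be listed. Recall that the positive real roots are the sums $\alpha_a+\alpha_{a+1}+\dots+\alpha_b$ whose length is not divisible by $e$.

\begin{definition}
The \emph{basic vectors} are $\ee^\gamma$, for $\gamma$ a positive real root, and $\ee^{k\delta}$ and $\alpha_j(-1)\ee^{k\delta}$, for $k\ge1$ and $j\in I$. Their \emph{heights} are $\hgt\gamma$, $ke$ and $ke$, respectively. A basic vector $s$ is \emph{$i$-accessible} if $X_\bx\ee^{\alpha_i}=cs$ for some word $\bx$ and some integer $c$ that is non-zero in $\F$.
\end{definition}

\begin{lemma}\label{accessible}
Each $X_\bx\ee^{\alpha_i}$ is an integer multiple of a basic vector, and each basic vector has the form $\pm X_\bx\ee^{\alpha_{i'}}$ for some $\bx$ and $i'$. The $i$-accessible vectors are the following.
\begin{enumerate}
\item If $(e,p)\ne(2,2)$: the $\ee^\gamma$ such that $\alpha_i$ occurs in $\gamma$, all $\ee^{k\delta}$, and the $\alpha_j(-1)\ee^{k\delta}$ with $k\ge2$ or $j\ne i$.
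\item If $e=p=2$: the $\ee^{k\delta+\alpha_{i+k}}$ with $k\ge0$, all $\ee^{k\delta}$, and the $\alpha_{i+k}(-1)\ee^{k\delta}$ with $k\ge1$.
\end{enumerate}
Except for the vectors $\ee^{k\delta}$, only the operators $X_j^{(m)}$ are needed to reach them.
\end{lemma}

\begin{proof}
Let $f$ have $m$ variables and degree $c$, and let $\gamma$ be a real root. Comparing conformal weights shows that $X_j[f]\ee^\gamma\ne0$ requires $m(\gamma,\alpha_j)+m^2\le-c$. Moreover, $(\gamma,\alpha_j)\ge-2$, with equality only for $\gamma=k\delta-\alpha_j$. In the same way, $X_j[f]\ee^{k\delta}=0$, and $X_j[f]\alpha_r(-1)\ee^{k\delta}\ne0$ requires $m=1$ and $c=0$. The remaining cases are computed from \eqref{Y}:
\begin{gather}
X_{j,0}\,\ee^\gamma=\pm\ee^{\gamma+\alpha_j}\quad\text{if }(\gamma,\alpha_j)=-1,\label{m1}\\
X_{j,0}\,\ee^{k\delta-\alpha_j}=\pm\alpha_j(-1)\ee^{k\delta},\qquad
X_{j,1}\,\ee^{k\delta-\alpha_j}=\pm\ee^{k\delta},\qquad
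X_j^{(2)}\ee^{k\delta-\alpha_j}=\pm\ee^{k\delta+\alpha_j},\label{m2}\\
X_{j,0}\,\alpha_r(-1)\ee^{k\delta}=\pm a_{jr}\,\ee^{k\delta+\alpha_j}.\label{m3}
\end{gather}
This proves the first assertion.

Let $e\ge3$. The move \eqref{m1} extends a sum of consecutive simple roots at either end, as long as the length does not become divisible by $e$. Hence, starting from $\ee^{\alpha_i}$, all roots of height less than $e$ that contain $\alpha_i$ are reached. Then \eqref{m2} gives $\ee^\delta$ and the vectors $\alpha_r(-1)\ee^\delta$ with $r\ne i$, and no others of height $e$. Every $j$ has a neighbor $r\ne i$, so \eqref{m3} gives all $\ee^{\delta+\alpha_j}$. Repeating these steps gives all basic vectors of height greater than $e$. All coefficients that have been used are $\pm1$.

Let $e=2$. Then \eqref{m1} does not occur, and $k\delta+\alpha_j=(k+1)\delta-\alpha_{j+1}$. Starting from $\ee^{\alpha_i}$, the moves \eqref{m2} give exactly the vectors in (2), with coefficients $\pm1$. As $i$ varies, these exhaust the basic vectors. The move \eqref{m3} has coefficient $\pm2$. It contributes nothing if $p=2$. If $p\ne2$, then it gives both vectors $\ee^{\delta+\alpha_j}$, and hence all basic vectors of height greater than $2$.
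\end{proof}

Comparing conformal weights once more gives
\begin{equation}\label{vanish}
(\ee^\gamma)_{(b)}\ee^\lambda=0\quad\text{for }b\ge(\Lambda,\gamma),\qquad
(\alpha_j(-1)\ee^{k\delta})_{(b)}\ee^\lambda=0\quad\text{for }b>k\ell,
\end{equation}
where $\gamma$ is a real root or a multiple of $\delta$. The field of $\alpha_j(-1)\ee^{k\delta}$ is the normally ordered product of $\sum_n\alpha_j(n)z^{-n-1}$ and $Y(\ee^{k\delta},z)$, and $\alpha_j(0)\ee^\lambda=-\Lambda_j\ee^\lambda$. Hence, the last modes not covered by \eqref{vanish} are
\begin{equation}\label{last}
(\ee^\gamma)_{((\Lambda,\gamma)-1)}\ee^\lambda=\pm\ee^{\lambda+\gamma},\qquad
(\alpha_j(-1)\ee^{k\delta})_{(k\ell)}\ee^\lambda=\pm\Lambda_j\,\ee^{\lambda+k\delta}.
\end{equation}
This suggests the following notation. Let $o(\ee^\gamma)=(\Lambda,\gamma)$. Let $o(\alpha_j(-1)\ee^{k\delta})$ be $k\ell+1$ if $\Lambda_j\ne0$ in $\F$, and $k\ell$ otherwise.

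\begin{theorem}\label{cumulative}
$N^*(n,i)$ is the maximum of $o(s)$ over the $i$-accessible vectors $s$ of height at most $n$.
\end{theorem}

\begin{proof}
Let $a$ denote this maximum. It is first shown that $N^*(n,i)\ge a$, and for this we may assume that $a\geq 1$. Let $s$ attain the maximum. If $s=\alpha_j(-1)\ee^{k\delta}$ and $\Lambda_j=0$ in $\F$, then $s$ is replaced by $\ee^{k\delta}$. By \eqref{last}, $\pi(s_{(a-1)}\ee^\lambda)$ is now an integer that is non-zero in $\F$. By Lemma \ref{move}(2) and Proposition \ref{matrix}, there is a word $\bx$ of height at most $n$ that contains a letter $(i,z^b)$ with $b\ge a-1$ and satisfies $t(h_\bx)\neq0$ in $\F$. The element $h_\bx$ is a multiple of $y_r^b1_\nu$ for some $r\le n$ with $\nu_r=i$. Hence $N(r,i)\ge a$.

For the opposite inequality, it is first noted that
\begin{equation}\label{integral}
\pi(X_{\bx'}\,s_{(b)}\ee^\lambda)\in\Z
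\end{equation}
for every basic vector $s$, every word $\bx'$ and every $b\ge0$. Indeed, $s=\pm X_\bx\ee^{\alpha_{i'}}$ by Lemma \ref{accessible}, so Lemma \ref{move}(2) and Proposition \ref{matrix} apply.

Let $\bx$ be a word of height less than $n$, and let $b\ge a$. By Proposition \ref{matrix}, Lemma \ref{move}(1) and Lemma \ref{accessible}, the integer $t(h_{\bx,(i,z^b)})$ is a $\Z$-linear combination of terms
\[
c\,\pi(X_{\bx'}\,s_{(b')}\ee^\lambda),\qquad cs=X_{\bx''}\ee^{\alpha_i},\quad b'\ge a,
\]
where $s$ is a basic vector of height at most $n$. Each term is zero in $\F$. If $c=0$ in $\F$, this follows from \eqref{integral}. Otherwise, $s$ is $i$-accessible and $b'\ge o(s)$. By \eqref{vanish} and \eqref{last}, either $s_{(b')}\ee^\lambda=0$, or
\[
s_{(b')}\ee^\lambda=\pm\Lambda_j\,(\ee^{k\delta})_{(k\ell-1)}\ee^\lambda\qquad\text{with $\Lambda_j=0$ in $\F$},
\]
and \eqref{integral} applies again. Proposition \ref{criterion} and induction on the height now give $d(\beta,i)\le a$ for all $\beta$ of height less than $n$.
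\end{proof}

\begin{corollary}\label{formula}
For all $r\ge1$ and $i\in I$, the number $N^*(r,i)$ is given by the formulas (1) and (2) of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Let $(e,p)\ne(2,2)$. The $i$-accessible vectors $\ee^\gamma$ of height at most $r$, including the $\ee^{k'\delta}$, correspond to the sums of at most $r$ consecutive simple roots that pass through $i$. Their contribution to the maximum is $M(r,i)$. The other vectors contribute at most $k'\ell+1$, where $k'e\le r$. A sum of $k'e+1$ consecutive coordinates can be chosen to begin and end at a positive coordinate, so $M(k'e+1,i)\ge k'\ell+1$. Hence, these vectors matter only if $r=ke$ and $k'=k$. In this case $M(r,i)=k\ell$, and (1) follows from Lemma \ref{accessible}(1).

Let $e=p=2$. By Lemma \ref{accessible}(2), the values $o(s)$ in height $2k'+1$ and the largest value in height $2k'$ are $k'\ell+\Lambda_{i+k'}$ and $k'\ell+(\Lambda_{i+k'}\bmod2)$, respectively. Since $0\le\Lambda_j\le\ell$, these numbers weakly increase with the height, which gives (2).
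\end{proof}

\section{Blocks in level one}

In this section, $\Lambda=\varpi_0$. It is recalled that $\Lambda-\beta$ is a weight of the basic representation if and only if $w(\beta)\ge0$, and that the weights with a given value of $w$ form a single orbit of the affine Weyl group $W$ \cite[Section 12.6]{Kac1}. For Hecke algebras and symmetric groups, the algebras $R_\beta$ with $w(\beta)\ge0$ are the blocks, and $w(\beta)$ is the usual weight. Moreover,
\begin{equation}
w(\beta+\alpha_i)=w(\beta)+m(\beta,i)-1.
\end{equation}

\begin{theorem}\label{blocks}
Assume that $w=w(\beta)$ and $w'=w(\beta+\alpha_i)$ are non-negative. Then
\[
d(\beta,i)=\begin{cases}\max\{w,w'\},&\text{if $e=p=2$ and $\min\{w,w'\}$ is odd;}\\ \max\{w,w'\}+1,&\text{otherwise.}\end{cases}
\]
\end{theorem}

Two lemmas are needed for the lower bound. Let $A$ be the $\Z$-span of the vectors obtained from $\ee^\lambda$ by applying the operators $X_j^{(m)}$. These vectors have conformal weight zero. Hence, the component $A_\beta$ of $A$ in $S\otimes\ee^{\lambda+\beta}$ consists of vectors $x\otimes\ee^{\lambda+\beta}$, where $x\in S_Q$ has degree $w(\beta)$. For $\alpha\in Q$, let $\phi_\alpha:S_Q\to\Q$ be the algebra homomorphism given by $h(-n)\mapsto-(h,\alpha)$. It depends only on $\alpha$ modulo $\delta$. By \eqref{Y}, if $x\in S_Q$ is homogeneous of degree $D$, then
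\begin{equation}\label{phi}
\pi\bigl(X_{i,b}(x\otimes\ee^{\lambda+\beta})\bigr)=\pm\phi_{\alpha_i}(x),\qquad\text{for }b=D+m(\beta,i)-1.
\end{equation}

\begin{lemma}\label{weyl}
For each $\sigma\in W$ there is an automorphism of $V$ that preserves $A$ and sends $x\otimes\ee^\mu$ to $\pm\sigma(x)\otimes\ee^{\sigma\mu}$.
\end{lemma}

\begin{proof}
This is part of the Frenkel--Kac construction \cite{FK,Bo}, and the argument is recalled briefly. For a suitable sign, $X_j^-=\pm(\ee^{-\alpha_j})_{(0)}$ forms an $\mathfrak{sl}_2$-triple with $X_{j,0}$ and $\alpha_j(0)$. It commutes with $X_{r,0}$ for $r\ne j$ and annihilates $\ee^\lambda$. The commutation rule for divided powers then shows that $A$ is stable under the divided powers of $X_j^-$. Both $X_{j,0}$ and $X_j^-$ are locally nilpotent derivations of $V$. Therefore, $\rho_j=\exp(X_{j,0})\exp(-X_j^-)\exp(X_{j,0})$ is an automorphism of $V$ that preserves $A$ and conjugates $h(n)$ into $(s_jh)(n)$. If $(\mu,\alpha_j)=-n\le0$, then $X_j^-\ee^\mu=0$. Hence,
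\[
\rho_j\ee^\mu=\pm X_j^{(n)}\ee^\mu=\pm\frac1{n!}\Res\prod_{k<l}(z_l-z_k)^2\prod_kz_k^{-n}\ \ee^{s_j\mu}=\pm\ee^{s_j\mu}.
\]
The case $(\mu,\alpha_j)>0$ is symmetric.
\end{proof}

\begin{lemma}\label{unit}
Let $w(\beta)\ge0$ and $i\in I$. If $e=p=2$, assume that $w(\beta)$ is even. Then there exists $x\otimes\ee^{\lambda+\beta}\in A_\beta$ such that $\phi_{\alpha_i}(x)$ is an integer that is non-zero in $\F$.
\end{lemma}

\begin{proof}
Let $k=w(\beta)+1$. The pair $(k\delta-\alpha_1,1)$ is considered first. By Lemma \ref{accessible}, the vector $\alpha_0(-1)\ee^{k\delta}$ is $1$-accessible by means of the operators $X_j^{(m)}$; the parity assumption is used here. By \eqref{last} and Lemma \ref{move}(2), there are products $X'$ and $X''$ of such operators, with total content $k\delta-\alpha_1$, such that $\pi(X'X_{1,k}X''\ee^\lambda)\ne0$ in $\F$.

The non-zero vector $X_{1,k}X''\ee^\lambda$ has conformal weight $-k$, and it lies in $S\otimes\ee^{\lambda+\gamma}$ for some $\gamma\le k\delta$. Thus $(\varpi_0,\gamma)-\frac12(\gamma,\gamma)=w(\gamma)\ge k$, which forces $\gamma=k\delta$. Therefore, $X'=1$ and $X''\ee^\lambda\in A_{k\delta-\alpha_1}$. As $w(k\delta-\alpha_1)=k-1$ and $m(k\delta-\alpha_1,1)=2$, the assertion for this pair follows from \eqref{phi}.

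In general, $\lambda+\beta$ and $\lambda+k\delta-\alpha_1$ both lie in the $W$-orbit of $\lambda+(k-1)\delta$. The stabilizer of this last element contains the finite Weyl group, which is transitive on the real roots modulo $\delta$. Hence, some $\sigma\in W$ satisfies $\sigma(\lambda+k\delta-\alpha_1)=\lambda+\beta$ and $\sigma\alpha_1\equiv\alpha_i$ modulo $\delta$. Since $\phi_{\sigma\alpha}(\sigma(x))=\phi_\alpha(x)$, Lemma \ref{weyl} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
Let $m=m(\beta,i)$. If $m\le0$, then $\beta_1=\beta+(m-1)\alpha_i$ satisfies $m(\beta_1,i)=2-m$, $w(\beta_1)=w'$ and $w(\beta_1+\alpha_i)=w$. Moreover, $d(\beta_1,i)=d(\beta,i)$ by Lemma \ref{mirror}. It can therefore be assumed that $m\ge1$, so that $w'\ge w$. The case where $e=p=2$ and $w$ is odd will be called exceptional. Let $a=w'$ in the exceptional case, and $a=w'+1$ otherwise.

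\emph{Upper bound.} The proof is by induction on the height of $\beta$. We have $w(\beta-\alpha_i)=w-m-1$. If this number is negative, then $R_{\beta-\alpha_i}=0$ and $d(\beta-\alpha_i,i)=0$. Otherwise, $d(\beta-\alpha_i,i)\le w+1$ by induction. Now $w+1\le a$, unless $m=1$ and the case is exceptional. In that situation $w-2$ is odd, and induction gives $d(\beta-\alpha_i,i)\le w=a$. Thus $d(\beta-\alpha_i,i)\le a$ in all cases.

Let $\bx$ have content $\beta$. The vector $X_{i,b}X_\bx\ee^\lambda$ has conformal weight at most $-b$, so it vanishes for $b>w'$. In the exceptional case, the value $b=w'$ must also be considered. By \eqref{bubble}, $\theta_{\beta,i}(y_{n+1}^{w'}1_{\nu i})$ is, up to sign, the coefficient of $u^{-w}$ in $\prod_k(1-y_k/u)^{a_{i\nu_k}}1_\nu$. All the exponents are even and $w$ is odd, so this coefficient vanishes in characteristic $2$. Hence, $t(h_{\bx,(i,z^b)})=0$ in $\F$ for all $b\ge a$, and Proposition \ref{criterion} gives $d(\beta,i)\le a$.

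\emph{Lower bound.} By Proposition \ref{matrix}, it suffices to find a $\Z$-linear combination $v$ of vectors $X_\bx\ee^\lambda$, with $\bx$ of content $\beta$, such that $\pi(X_{i,a-1}v)\ne0$ in $\F$. In the non-exceptional case, such a vector is provided by Lemma \ref{unit} and \eqref{phi}.

In the exceptional case, Lemma \ref{unit} is applied to $\beta-\delta$. It gives $x\otimes\ee^{\lambda+\beta-\delta}\in A$, where $x\in S_Q$ has degree $w-1$ and $\phi_{\alpha_i}(x)$ is odd. Since $(\delta,Q)=0$ and $(\delta,\lambda)=-1$, formula \eqref{Y} yields
\[
v:=(\ee^\delta)_{(0)}\,(x\otimes\ee^{\lambda+\beta-\delta})=\pm\,x\otimes\ee^{\lambda+\beta}.
\]
By Lemma \ref{accessible} and Lemma \ref{move}(2), $(\ee^\delta)_{(0)}$ is a $\Z$-linear combination of operators $X_\bx$. Thus $v$ has the required form, and $\pi(X_{i,w'-1}v)$ is odd by \eqref{phi}.
\end{proof}

\section{Proof of Theorem \ref{main}}

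By Corollary \ref{formula}, it only remains to compare $N(r,i)$ with $N^*(r,i)$.

\begin{proof}[Proof of Theorem \ref{main}]
If $\Lambda\ne\varpi_i$, then $N(r,i)=N^*(r,i)$ by Lemma \ref{monotone}. Otherwise, after rotating the quiver, it can be assumed that $i=0$ and $\Lambda=\varpi_0$. Write $r=ke+r_0$ with $0\le r_0<e$.

\emph{Case 1} ($r=1$ or $r>e$). By Corollary \ref{formula}, $N^*(r,0)=k+1$, unless $e=p=2$ and $k$ is odd, in which case $N^*(r,0)=k$. Let $\beta$ be defined by
\[
\beta+\alpha_0=k\delta+\alpha_0+\alpha_1+\dots+\alpha_{r_0-1},
\]
where the right-hand side is $k\delta$ if $r_0=0$. Then $w(\beta+\alpha_0)=k$. Moreover, $w(\beta)$ is $k-2$, $k$ or $k-1$ according as $r_0=0$, $r_0=1$ or $r_0\ge2$. This number is non-negative, and it has the parity of $k$ if $e=2$. Theorem \ref{blocks} gives $d(\beta,0)=N^*(r,0)$, and hence $N(r,0)=N^*(r,0)$.

\emph{Case 2} ($2\le r\le e$). Here $N^*(r,0)=1$. Therefore, $N(r,0)$ is $1$ or $0$ according as some partition of $r$ has a removable node of residue $0$ or not. If $r\ge4$, then $(r-2,2)$ has such a node. If $r\le3$, then the contents of all removable nodes are non-zero and smaller than $e$ in absolute value, so $N(r,0)=0$.
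\end{proof}

\begin{example}
In $\Z\Sym_4$, the transpositions that move $4$, the other transpositions and the $4$-cycles have coefficients $5,2,1$ in $L_4^3$, and $31,20,15$ in $L_4^5$. Thus $L_4^5\equiv L_4^3$ modulo $2$, in agreement with the polynomial $x^3(x+1)^2$ of Corollary \ref{symmetric}.
\end{example}

\begin{example}
Let $e\ge3$, $\Lambda=\ell\varpi_0$ and $i\ne0$. Then $N(e,i)=\ell$ if $\ell=0$ in $\F$, and $N(e,i)=\ell+1$ otherwise. Hence, the answer to \textbf{Q2} is affirmative for every such $e$. In particular, an upper bound that does not involve the characteristic cannot be sharp over all fields.
\end{example}

\begin{remark}
The linear quiver is also covered. Indeed, $1_\nu=0$ unless all entries of $\nu$ lie within distance $n$ of the support of $\Lambda$. Hence, for fixed $n$ and $\Lambda$, the algebra $R_n^\Lambda$ of the linear quiver coincides with that of a sufficiently large cyclic quiver. It follows that $N(r,i)=M(r,i)$ in this case, except that $N(2,i)=N(3,i)=0$ when $\Lambda=\varpi_i$. Since $M(r,i)\le\ell$, this gives the sharp form of the theorem of Hoffnung and Lauda.
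\end{remark}

\end{document}
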